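\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\om}{\overline m}
\newcommand{\omu}{\overline\mu}
\DeclareMathOperator{\essinf}{essinf}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Existence and uniqueness thresholds]{Sharp existence and uniqueness thresholds for the wave equation with hyperbolic dynamical boundary conditions, nonlinear damping and supercritical sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_{tt}-\Delta u+P(x,u_t)=f(x,u)$ in a bounded $C^1$ open subset of $\R^N$, with the condition $u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u)$ on part of the boundary and the Dirichlet condition on the rest. We prove local existence for all finite energy data, in every dimension, assuming only growth conditions on the sources. The range obtained for the interior source is optimal when the damping exponent is at least $2+2/N$. We then prove Hadamard well--posedness at the critical integrability of the data, in the whole existence range when $N=3$ and in an explicit part of it when $N\ge4$. Finally we show that beyond the Sobolev exponent uniqueness in the energy space is false: for pure powers, a continuum of solutions satisfying the energy identity can start from one datum.
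\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Presentation of the problem and literature overview}
This paper concerns finite energy solutions of
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u)&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\Gamma_0,\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u)&\text{on }(0,\infty)\times\Gamma_1,\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1&\text{in }\overline\Omega.
\end{cases}
\end{equation}
The geometric setting is that of Vitillaro \cite{V2}. The set $\Omega\subset\R^N$, $N\ge2$, is bounded, open and of class $C^1$. Its boundary $\Gamma$ is the disjoint union of a closed part $\Gamma_0$ and a relatively open part $\Gamma_1$, and $\Gamma_0\cap\overline{\Gamma_1}$ has zero surface measure. The condition on $\Gamma_1$ describes a boundary with its own mass and tension, such as the heavy elastic rim of a membrane.

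The model nonlinearities are $P=|u_t|^{m-2}u_t$ and $f=|u|^{p-2}u$, and the analogous powers, with exponents $\mu$ and $q$, on $\Gamma_1$. The relevant Sobolev exponents are
\[
r_\Omega=\frac{2N}{N-2}\quad(\infty\text{ if }N=2),\qquad r_\Gamma=\frac{2(N-1)}{N-3}\quad(\infty\text{ if }N\le3).
\]

For the wave equation with nonlinear damping, existence with sources which are not locally Lipschitz from $H^1$ to $L^2$ was obtained by Serrin, Todorova and Vitillaro \cite{STV}. Bociu and Lasiecka \cite{BL1,BL2} proved uniqueness and well--posedness results in dimension three, with Neumann type boundary conditions. See also \cite{BR} for $\R^3$ and \cite{Guo} for the torus.

Problem \eqref{P} was studied in \cite{V1} for locally Lipschitz sources and in \cite{V2} in the range
\begin{equation}\label{R}
p\le1+r_\Omega/\om',\qquad q\le1+r_\Gamma/\omu',\qquad\text{where }\om=\max\{2,m\},\ \omu=\max\{2,\mu\}.
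\end{equation}
As far as the interior source is concerned, the theory of \cite{V2} has the following limitations.
\begin{itemize}
\item[-] On the hyperbola $p=1+r_\Omega/m'$, $m>2$, existence requires $N\le4$, a $C^2$ source and, if $p>r_\Omega$, that $u_0\in L^{N(p-2)/2}(\Omega)$.
\item[-] For $p>1+r_\Omega/2$ uniqueness requires $N\le4$ and $u_0\in L^{N(p-2)/2}(\Omega)$.
\item[-] For $p\ge r_\Omega$ continuous dependence requires strictly more integrability and a lower bound on $P_v$, and it excludes $p=m=r_\Omega$.
\end{itemize}
The same local theory is the one used in the later paper \cite{V3}.

For other boundary conditions some results beyond the hyperbola are known. Todorova and Yordanov \cite{TY} obtained space--time estimates in the whole space by means of nonlinear multipliers. With their method Liu, Meng, Han and Zhang \cite{LMHZ} proved well--posedness of the Dirichlet problem in smooth domains of $\R^3$ for $2<m\le6$ and $p\le\min\{6,3m-2\}$. They assume a dissipativity condition which excludes $f=|u|^{p-2}u$. On the three--dimensional torus, Strichartz estimates give a further region with $m$ close to $2$, see \cite{LMZ}.

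Our purpose is to determine how far existence and uniqueness extend in the energy space. In particular we ask whether the condition $u_0\in L^{N(p-2)/2}(\Omega)$ is an artifact of the proofs. It turns out to be superfluous for existence, and sharp for uniqueness.

\subsection{Source classification and main assumptions}
As in \cite{V2}, we call $f$ \emph{subcritical} if $p\le1+r_\Omega/2$, \emph{supercritical} if $1+r_\Omega/2<p\le r_\Omega$ and \emph{super--supercritical} if $p>r_\Omega$, and likewise for $g$. We set $p^*=\infty$ if $N=2$, and otherwise
\[
p^*=\begin{cases}1+(\om-1)r_\Omega/2&\text{if }m\le2+2/N,\\ r_\Omega&\text{if }2+2/N\le m\le r_\Omega,\\ 1+r_\Omega/m'&\text{if }m\ge r_\Omega.\end{cases}
\]
Thus $p^*\ge1+r_\Omega/\om'$, strictly when $2<m<r_\Omega<\infty$. We assume the following, where $c\ge1$ is a constant.
\begin{enumerate}
\item[(I)] $P$ and $Q$ are Carath\'eodory functions, nondecreasing in the second variable. There are $m,\mu>1$ and nonnegative $\alpha\in L^\infty(\Omega)$, $\beta\in L^\infty(\Gamma_1)$ such that
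\begin{alignat*}2
|P(x,v)|&\le c\,\alpha(x)(1+|v|^{m-1}),\qquad& P(x,v)v&\ge c^{-1}\alpha(x)|v|^m,\\
|Q(x,v)|&\le c\,\beta(x)(1+|v|^{\mu-1}),& Q(x,v)v&\ge c^{-1}\beta(x)|v|^\mu.
\end{alignat*}
\item[(II)] $f$ and $g$ are Carath\'eodory functions, and there are $p,q\in[2,\infty)$ such that $|f(x,u)|\le c(1+|u|^{p-1})$ and $|g(x,u)|\le c(1+|u|^{q-1})$.
\item[(III)] $p\le p^*$ and $q\le1+r_\Gamma/\omu'$. Moreover $\essinf\alpha>0$ if $p>1+r_\Omega/2$, and $\essinf\beta>0$ if $q>1+r_\Gamma/2$.
\end{enumerate}

\subsection{Add--on assumptions}
The next two assumptions are used only for uniqueness.
\begin{enumerate}
\item[(IV)] $f(x,\cdot)$ is locally Lipschitz, with $|f_u|\le c(1+|u|^{p-2})$. If $p>1+r_\Omega/2$, then $f(x,\cdot)$ is also $C^2$ for $|u|>c$, with $|f_{uu}|\le c|u|^{p-3}$ there. The same holds for $g$, with $q$ and $r_\Gamma$.
\item[(V)] If $N\ge4$, then $p\le1+r_\Omega/\om'$ and
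\[
N(p-2)\le\om(p-1),\qquad(N-1)(q-2)\le\omu(q-1).
\]
\end{enumerate}

\begin{rem}\label{remV}
Assumption (V) is void when $N\le3$. Given \eqref{R}, the first displayed inequality holds whenever $(\om-2)(2\om-N)\ge0$. So it is a restriction only when $2<m<N/2$, and even then it allows supercritical sources. Similarly the second one is a restriction only when $2<\mu<(N-1)/2$.
\end{rem}

For global existence we use the primitives $F=\int_0^uf(\cdot,s)\,ds$ and $G=\int_0^ug(\cdot,s)\,ds$.
\begin{enumerate}
\item[(VI)] If $p\le r_\Omega$, then $F\le c(1+u^2+\alpha|u|^{\min\{p,\om\}})$. If $q\le r_\Gamma$, then $G\le c(1+u^2+\beta|u|^{\min\{q,\omu\}})$.
\end{enumerate}

\subsection{Function spaces and auxiliary exponents}
Let $H^0=L^2(\Omega)\times L^2(\Gamma_1)$. Let $H^1$ be the space of $u\in H^1(\Omega)$ whose trace belongs to $H^1(\Gamma)$ and vanishes on $\Gamma_0$, with
\[
\|u\|_{H^1}^2=\int_\Omega|\nabla u|^2+\int_{\Gamma_1}|\nabla_\Gamma u|^2+\|u\|_{H^0}^2 .
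\]
The energy space is $\cH=H^1\times H^0$. We write $\dot u=(u_t,(u_{|\Gamma})_t)$, $U=(u,\dot u)$ and $U_0=(u_0,u_1)$. For finite $\rho,\theta\ge2$, the space $H^{1,\rho,\theta}_{\alpha,\beta}$ is $H^1\cap L^\rho(\Omega,\alpha\,dx)\cap L^\theta(\Gamma_1,\beta\,d\sigma)$. Finally
\[
s_\Omega=\max\{2,N(p-2)/2\},\qquad s_\Gamma=\max\{2,(N-1)(q-2)/2\}.
\]
Note that $s_\Omega\le r_\Omega$ exactly when $p\le r_\Omega$, and likewise on $\Gamma$.

\subsection{Local analysis}
Weak solutions, see Definition~\ref{def}, are continuous with values in $\cH$. Our first theorem removes from \cite[Theorem~1.1]{V2} every restriction on the dimension, on the data and on the smoothness of the sources. It also enlarges the range of $p$.

\begin{thm}[\bf Local existence and continuation]\label{T1}
Let (I--III) hold and $U_0\in\cH$.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has a maximal weak solution, defined on some $[0,\Tm)$.
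\item[(ii)] Every weak solution satisfies the energy identity \eqref{EI}.
\item[(iii)] If a maximal weak solution has $\Tm<\infty$, then $U(t)$ has no cluster point in $\cH$ as $t\to\Tm$. Except possibly when $m<p=r_\Omega$, one has $\lim_{t\to\Tm}\|U(t)\|_\cH=\infty$.
\end{enumerate}
\end{thm}

When $m\ge2+2/N$ the exponent $p^*=\max\{r_\Omega,1+r_\Omega/m'\}$ cannot be improved, whatever the boundary conditions.

\begin{thm}[\bf Nonexistence]\label{T2}
Let $N\ge3$, let (I) hold with $m\ge2+2/N$ and $\essinf\alpha>0$, and let $f=|u|^{p-1}$ with $p>p^*$. There is $u_0\in H^1_0(\Omega)$ such that, for every $T>0$, the first equation in \eqref{P} has no distributional solution with $u(0)=u_0$ and
\[
u\in L^\infty(0,T;H^1(\Omega)),\quad u_t\in L^\infty(0,T;L^2(\Omega))\cap L^m((0,T)\times\Omega),\quad f(u)\in L^1_{\rm loc}.
\]
\end{thm}

The next result contains the uniqueness and well--posedness statements of \cite[Theorems~1.2--1.4]{V2}. It reaches the endpoints $s_\Omega,s_\Gamma$, needs no lower bound on $P_v$ or $Q_v$, and covers non--subcritical sources in every dimension.

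\begin{thm}[\bf Uniqueness and Hadamard well--posedness]\label{T3}
Let (I--V) hold, and let $U_0\in\cH$ satisfy
\begin{equation}\label{data}
\begin{aligned}
&u_0\in L^{s_\Omega}(\Omega)\quad\text{or}\quad f_u\le c(1+|u|^{r_\Omega-2}),\\
&u_0\in L^{s_\Gamma}(\Gamma_1)\quad\text{or}\quad g_u\le c(1+|u|^{r_\Gamma-2}).
\end{aligned}
\end{equation}
\begin{enumerate}
\item[(i)] The maximal weak solution $u$ is unique.
\item[(ii)] Let $u_n$ be any maximal weak solutions, defined on $[0,\Tm^n)$, with $U_n(0)\to U_0$ in $\cH$. Then $\Tm\le\varliminf_n\Tm^n$, and $U_n\to U$ in $C([0,T];\cH)$ for all $T<\Tm$.
\end{enumerate}
Moreover \eqref{P} is locally well--posed in $H^{1,\rho,\theta}_{\alpha,\beta}\times H^0$ for all finite $\rho,\theta$ with
\begin{equation}\label{scale}
s_\Omega\le\rho\le\max\{r_\Omega,m\},\qquad s_\Gamma\le\theta\le\max\{r_\Gamma,\mu\}.
\end{equation}
In particular it is locally well--posed in $\cH$ when $p\le r_\Omega$ and $q\le r_\Gamma$.
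\end{thm}

The intervals in \eqref{scale} are never empty, see Remark~\ref{remscale}. By \eqref{data}, well--posedness in $\cH$ also holds for super--supercritical sinks such as $-|u|^{p-2}u$. One would like to have it for all super--supercritical terms. This is false.

\begin{thm}[\bf Non--uniqueness]\label{T4}
Let $N\ge3$, $P=|u_t|^{m-2}u_t$ and $f=|u|^{p-2}u$, with $r_\Omega<p\le1+r_\Omega/m'$. Let $Q$ and $g$ satisfy (I--III). If $N\ge15$, suppose also that
\begin{equation}\label{JL}
(2+\vartheta)(N-2-\vartheta)>(N-2)^2/4,\qquad\text{where }\vartheta=2/(p-2).
\end{equation}
Then there are $T>0$ and a compactly supported $u_0\in H_0^1(\Omega)$, belonging to $L^\rho(\Omega)$ for every $\rho<s_\Omega$, such that \eqref{P} with $u_1=0$ has a continuum of weak solutions on $[0,T]$. All of them satisfy the energy identity.
\end{thm}

\begin{rem}\label{remJL}
Inequality \eqref{JL} is the Joseph--Lundgren condition \cite{JL}. In our range $\frac{2(N-2)}{N+2}<\vartheta<\frac{N-2}2$. The left side of \eqref{JL} is concave in $\vartheta$, with endpoint values $4N^2(N-2)/(N+2)^2$ and $(N^2-4)/4$. Hence \eqref{JL} is automatic for $N\le14$, and in every dimension it holds for $p$ close to $r_\Omega$. A source of lower order also satisfies (II) and (IV), so in no dimension $N\ge3$ does uniqueness in $\cH$ extend to any $p>r_\Omega$.
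\end{rem}

The datum in Theorem~\ref{T4} coincides near a point with the singular stationary solution. For the semilinear heat equation such data are known to produce non--uniqueness, see \cite{GV,SW}. For wave maps, non--uniqueness from stationary data was shown in \cite{W}. Our construction differs from these, since damping and source do not scale together. We find a self--similar solution of the equation in which the source is linearized but the damping is not. We then correct it by a convergent series.

\subsection{Global analysis}
The global result of \cite{V2} requires $u_0\in L^p(\Omega)\cap L^q(\Gamma_1)$. This condition can be dropped too.

\begin{thm}[\bf Global existence]\label{T5}
Let (I--III) and (VI) hold, and exclude the case $m<p=r_\Omega$. Then, for all $U_0\in\cH$, every maximal weak solution is global.
\end{thm}

\subsection{Overall conclusions and paper organization}
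Table~1 shows the outcome for $N=3$, $m\ge8/3$ and $\essinf\alpha>0$, under (I), (II) and (IV). Here $q$ and $\mu$ are unrestricted and every threshold is sharp.

\begin{center}
\smallskip
\renewcommand{\arraystretch}{1.25}
{\sc Table 1.} Results when $N=3$ and $m\ge8/3$\\[3pt]
\begin{tabular}{|c|l|}
\hline
$2\le p\le6$&well--posedness in $\cH$\\ \hline
&existence for all data in $\cH$\\
$6<p\le1+6/m'$&well--posedness for $u_0\in L^\rho$, $3(p-2)/2\le\rho\le m$\\
&uniqueness fails in general if $\rho<3(p-2)/2$\\ \hline
$p>\max\{6,1+6/m'\}$&existence fails in general\\ \hline
\end{tabular}
\smallskip
\end{center}

Some questions remain open. We do not decide existence for $p^*<p\le r_\Omega$ when $m<2+2/N$, nor uniqueness when $N\ge4$ and (V) fails. For $g$ we do not go beyond \eqref{R}, and we make no optimality claim.

Section~\ref{S2} collects background material and Section~\ref{S3} proves a space--time estimate. Theorems~\ref{T1} and \ref{T2} are proved in Section~\ref{S4}. Theorems~\ref{T3}, \ref{T4} and \ref{T5} are proved in Sections~\ref{S5}, \ref{S6} and \ref{S7}. The appendix contains an extension lemma.

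\section{Background}\label{S2}

\subsection{Notation}
We write $r=r_\Omega$, $\Omega_T=(0,T)\times\Omega$ and $\|\cdot\|_\rho$ for the norm of $L^\rho(\Omega)$. We often omit the variable $x$. If $r_\Omega=\infty$, then in the proofs $r$ denotes a finite number larger than $2(p-1)$, and we treat $r_\Gamma$ in the same way. Constants $C$ depend only on the domain and on the quantities in (I--III), while constants $K$ may depend on more. We set $m_p=2$ if $f$ is subcritical and $m_p=m$ otherwise, and we define $\mu_q$ analogously.

\subsection{A linear problem}
Let $Z=Z(0,T)$ be the reflexive space
\[
L^{\om}\big(0,T;L^2(\Omega)\cap L^{\om}(\alpha\,dx)\big)\times L^{\omu}\big(0,T;L^2(\Gamma_1)\cap L^{\omu}(\beta\,d\sigma)\big).
\]
We call $(\xi,\eta)$ \emph{admissible} if $\xi=\xi_1+\alpha\xi_2$ with $\xi_1\in L^1(0,T;L^2(\Omega))$ and $\int_{\Omega_T}\alpha|\xi_2|^{\om'}<\infty$, and if $\eta$ has the analogous form on $\Gamma_1$. Put $\langle(\xi,\eta),\phi\rangle=\int_\Omega\xi\phi+\int_{\Gamma_1}\eta\phi$. For $\phi\in\mathcal T:=C([0,T];H^1)\cap C^1([0,T];H^0)\cap Z$ consider the identity
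\begin{equation}\label{WF}
(\dot u,\phi)_{H^0}\Big|_0^T+\int_0^T\Big[-(\dot u,\dot\phi)_{H^0}+\int_\Omega\nabla u\cdot\nabla\phi+\int_{\Gamma_1}\nabla_\Gamma u\cdot\nabla_\Gamma\phi-\langle(\xi,\eta),\phi\rangle\Big]=0.
\end{equation}

\begin{lem}[{\cite[Lemma~2.2]{V1}, \cite[Lemma~2.1]{V2}}]\label{lin}
Let $(\xi,\eta)$ be admissible, $U\in L^\infty(0,T;\cH)$ and $\dot u\in Z$. Suppose that \eqref{WF} holds for all $\phi\in\mathcal T$ compactly supported in $(0,T)$. Then $U\in C([0,T];\cH)$, \eqref{WF} holds for all $\phi\in\mathcal T$, and
\[
\tfrac12\|U(t)\|_\cH^2-\tfrac12\|U(0)\|^2_\cH=\int_0^t\big[(u,\dot u)_{H^0}+\langle(\xi,\eta),\dot u\rangle\big],\qquad0\le t\le T.
\]
\end{lem}

\subsection{Weak solutions}
Set $B\dot u=(P(\cdot,u_t),Q(\cdot,(u_{|\Gamma})_t))$. By (I), $B$ is monotone and $B\dot u$ is admissible for $\dot u\in Z$.

\begin{definition}\label{def}
A weak solution of \eqref{P} on $[0,T]$ is a function $u$ with $U\in C([0,T];\cH)$, $\dot u\in Z$ and $U(0)=U_0$, which satisfies \eqref{WF} with $(\xi,\eta)=(f(u),g(u))-B\dot u$ for all $\phi\in\mathcal T$ compactly supported in $(0,T)$. A weak solution on $[0,T)$ is one on every $[0,T']$ with $T'<T$. It is maximal if it cannot be extended.
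\end{definition}

All terms make sense, since either $p\le r$ or $f(u)\in L^\infty(0,T;L^{m'}(\Omega))$. Under \eqref{R} this is the notion used in \cite{V2}, by Lemma~\ref{lin}.

We use two further results from \cite{V1}. First, bounded elements of $H^1$ are dense in $H^0$ \cite[Lemma~2.1]{V1}. Second, if (I) holds and $f,g$ are bounded and Lipschitz in $u$, uniformly in $x$, then \eqref{P} has a global weak solution for each $U_0\in\cH$ \cite[Theorems~3.1--3.2]{V1}.

\section{A key estimate}\label{S3}
In this section $1+r/\om'<p\le p^*$, so that $N\ge3$, $2<m<r$ and $p\le r$. Set
\[
m_0=2+2/N,\qquad\ell=(p^*-1)m'=\min\{rm/2,(r-1)m'\},\qquad k=\ell-r+2.
\]
The two entries of the minimum are monotone in $m$, in opposite directions, and they agree at $m=m_0$. Hence
\begin{equation}\label{exps}
2<k\le1+r/2,\qquad(k-1)m\le\ell\le kr/2,\qquad2\ell/r\le\min\{m,m_0\}.
\end{equation}

The multiplier below comes from \cite{TY,LMHZ}, and the truncation is that of Brezis and Kato \cite{BK}. The new difficulties are that $u$ does not vanish on $\Gamma$ and that $f$ has no sign.

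\begin{lem}\label{key}
There is $\eta_0>0$, depending only on $N$, $m$ and $c$, with the following property. Let $u$ be a weak solution on $[0,T]$, $T\le1$, such that
\begin{equation}\label{tail}
\|U\|_{C([0,T];\cH)}+\|u_t\|_{L^m(\Omega_T)}\le R,\qquad\sup_t\|(|u(t)|^{p-2}-M)^+\|_{N/2}\le\eta_0.
\end{equation}
Then $\|u\|_{L^k(0,T;L^{kr/2}(\Omega))}+\|u\|_{L^\ell(\Omega_T)}\le K(R,M)$.
\end{lem}

\begin{proof}
Let $h=\mathcal E(u_{|\Gamma})$, where $\mathcal E$ is the extension operator of Lemma~\ref{ext}. Then $h$, $h_t$ and $\nabla h$ are bounded by $CR$ in $L^\infty(0,T;L^{m_0}(\Omega))$. Since
\[
kr/2\le2N(N-1)/(N-2)^2<Nm_0/(N-m_0),
\]
$h$ is also bounded in $L^\infty(0,T;L^{kr/2}(\Omega))$. It is therefore enough to estimate $z=u-h$, which takes values in $H_0^1(\Omega)$. For $L\ge1$ set
\[
z_L=\min\{|z|,L\},\qquad\varphi=zz_L^{k-2},\qquad\psi=zz_L^{(k-2)/2},\qquad X=\int_0^T\|\psi\|_r^2<\infty .
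\]
Below, $K=K(R,M)$ is independent of $L$. H\"older's inequality and \eqref{exps} give
\begin{equation}\label{XY}
\int_{\Omega_T}z_L^\ell\le\int_{\Omega_T}|z|^{r-2}\psi^2\le KX,\qquad\int_{\Omega_T}|\varphi|^m\le K(1+X).
\end{equation}
For the second bound, note that $|z|^mz_L^{(k-2)m}\le|z|^mz_L^{\ell-m}\le|z|^rz_L^{k-2}$ where $|z|\ge1$.

We have $u_{tt}\in L^{m'}(0,T;H^{-1}(\Omega))$ and $\varphi\in L^\infty(0,T;H^1_0(\Omega))\cap W^{1,\infty}(0,T;L^2(\Omega))$. So we may test the equation with $\varphi$. The derivative of $\varphi$ with respect to $z$ lies between $z_L^{k-2}$ and $(k-1)z_L^{k-2}$. By the Sobolev and Young inequalities,
\[
X\le C\int_{\Omega_T}z_L^{k-2}\big(u_t^2+h_t^2+|\nabla h|^2\big)+C\sup_t\int_\Omega|u_t\varphi|+C\int_{\Omega_T}\big(|f(u)|+|P(u_t)|\big)|\varphi|,
\]
where $C$ depends only on $N$ and $m$.

Since $(k-2)/\ell+r/\ell=1$ and $2\ell/r\le\min\{m,m_0\}$, the first term is at most $KX^{(k-2)/\ell}$. The second is at most $K$, since $2(k-1)\le r$. For the third we use
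\[
|f(u)|\le2c|u|^{p-2}|z|+c\big(1+|2h|^{p-1}\big).
\]
The functions $1+|2h|^{p-1}$ and $P(u_t)$ are bounded in $L^{m'}(\Omega_T)$, so by \eqref{XY} they contribute at most $K(1+X)^{1/m}$. Finally \eqref{tail} gives
\[
\int_{\Omega_T}|u|^{p-2}|z\varphi|=\int_{\Omega_T}|u|^{p-2}\psi^2\le\eta_0X+M\int_{\Omega_T}|z|^k\le\eta_0X+K.
\]
Choosing $\eta_0$ small we get $X\le K(1+X^{(k-2)/\ell}+X^{1/m})$, hence $X\le K$. Letting $L\to\infty$ and using \eqref{XY} concludes the proof.
\end{proof}

For every weak solution the set $\{|u(t)|^{p-2}:0\le t\le T\}$ is compact in $L^{N/2}(\Omega)$. Hence \eqref{tail} holds for some $R$ and $M$, and $f(u)\in L^{m'}(\Omega_T)$.

In the remaining cases of (III), $f(u)\in L^\infty(0,T;L^{m_p'}(\Omega))$ by Sobolev's inequality, and similarly for $g$. So Lemma~\ref{lin} applies to \emph{every} weak solution. Consequently weak solutions can be concatenated, and they satisfy
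\begin{equation}\label{EI}
\tfrac12\|U(t)\|_\cH^2+D(t)=\tfrac12\|U(0)\|_\cH^2+\int_0^t(u,\dot u)_{H^0}+S_f(t)+S_g(t),
\end{equation}
where
\[
D(t)=\int_0^t\langle B\dot u,\dot u\rangle,\qquad S_f(t)=\int_0^t\!\!\int_\Omega f(u)u_t,\qquad S_g(t)=\int_0^t\!\!\int_{\Gamma_1}g(u)u_t.
\]
This proves Theorem~\ref{T1}(ii).

\section{Local existence}\label{S4}
Suppose that $p\le r$. Integrating in time for a.e.\ $x$ gives $S_f(t)=\int_\Omega[F(u(t))-F(u(0))]$. We shall combine this with the inequality
\begin{equation}\label{Fdiff}
|F(a+b)-F(a)|\le C|b|^s+C(1+|a|^{s-1})|b|,\qquad p\le s\le r.
\end{equation}
For a weak solution on $[0,t]$ put
\[
\mathcal N(t)=\|U\|_{C([0,t];\cH)}+D(t)+\|f(u)\|_{L^{m_p'}(\Omega_t)}.
\]

\begin{lem}\label{apriori}
The following statements hold uniformly for all sources satisfying (II) with given $c,p,q$.
\begin{enumerate}
\item[(i)] Exclude the case $m<p=r$. For each $R$ there are $T,K>0$ such that every weak solution on $[0,t]$, $t\le T$, with $\|U(0)\|_\cH\le R$ satisfies $\mathcal N(t)\le K$.
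\item[(ii)] For each $V_0\in\cH$ and $\eta>0$ there are $T,\delta,K>0$ such that every weak solution on $[0,t]$, $t\le T$, with $\|U(0)-V_0\|_\cH<\delta$ satisfies $\|U(t)-V_0\|_\cH\le\eta$ and $\mathcal N(t)\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\|U\|_\cH\le R$ on $[0,t]$, with $t\le1$. If $p\le1+r/\om'$, then $f(u)$ is bounded in $L^{m_p'}(\Omega)$, and Young's inequality gives $S_f(t)\le D(t)/4+K(R)t$. The same holds for $S_g$.

If $1+r/\om'<p<r$, we interpolate between $\|u(t)-u(0)\|_2\le Rt$ and the bound in $L^r(\Omega)$. Then \eqref{Fdiff} with $s=p$ gives $S_f(t)\le K(R)t^\gamma$ for some $\gamma\in(0,1]$. Hence in all cases
\begin{equation}\label{basic}
\|U(t)\|_\cH^2+D(t)\le\|U(0)\|_\cH^2+K(R)t^\gamma+2S^*(t),
\end{equation}
where $S^*=S_f$ if $m<p=r$, and $S^*=0$ otherwise. Note that $|S^*|\le K(R)$.

(i) A continuity argument based on \eqref{basic} bounds $U$ and $D$ for a time depending only on $R$. Beyond the hyperbola the bound on $f(u)$ follows from Lemma~\ref{key}. Indeed $p<r$, so $|u|^{p-2}$ is bounded in $L^{r/(p-2)}(\Omega)$ with $r/(p-2)>N/2$, and $M$ depends only on $R$.

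(ii) We may take $\eta$ small. Suppose the first inequality fails for all $T,\delta$. Then there are solutions $u_n$, with sources $f_n,g_n$, and times $t_n\to0$ such that $U_n(0)\to V_0=(v_0,v_1)$ and $\|U_n-V_0\|_\cH\le\eta$ on $[0,t_n]$, with equality at $t_n$. By \eqref{basic} the dissipation on $[0,t_n]$ is bounded.

Clearly $u_n(t_n)\to v_0$ in $H^0$. By H\"older's inequality, the source and damping terms tend to zero in $L^1$ of the time interval $(0,t_n)$ times $\Omega$ or $\Gamma_1$. So \eqref{WF}, with $\phi$ bounded and independent of time, gives $\dot u_n(t_n)\rightharpoonup v_1$. Thus $U_n(t_n)\rightharpoonup V_0$ in $\cH$.

Moreover $|u_n(t_n)-u_n(0)|\rightharpoonup0$ in $L^r(\Omega)$, while $|u_n(0)|^{r-1}$ converges in $L^{r'}(\Omega)$. Hence \eqref{Fdiff} gives $S_n^*(t_n)\le C\eta^r+o(1)$. By \eqref{basic},
\[
\eta^2=\|U_n(t_n)\|_\cH^2-\|V_0\|_\cH^2+o(1)\le C\eta^r+o(1),
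\]
which is impossible for small $\eta$, since $r>2$.

The bound on $D$ now follows from \eqref{basic}. The bound on $f(u)$ is obtained as in (i), unless $m<p=r$. In that case we use $|u|^{r-2}\le C|u-v_0|^{r-2}+C|v_0|^{r-2}$. It yields \eqref{tail} for small $\eta$, with $M$ depending only on $v_0$.
\end{proof}

The next statement gives both existence and continuous dependence. It uses no estimate on differences of the sources. At the critical exponent we split the potential energy in the manner of Brezis and Lieb \cite{BLi}.

\begin{prop}\label{comp}
Each $V_0\in\cH$ has an open neighborhood $\mathcal O$ and a time $T_0>0$ with the following property. Let $f_n,g_n$ satisfy (II) with fixed constants and converge to $f,g$, locally uniformly in $u$ for a.e.\ $x$. Let $u_n$ be corresponding weak solutions on $[0,T]$, $T\le T_0$, with $U_n(0)\to U_0\in\mathcal O$. Then, along a subsequence,
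\[
U_n\to U\ \text{ in }C([0,T];\cH),\qquad\dot u_n\to\dot u\ \text{ in }Z,
\]
where $u$ is a weak solution of \eqref{P}.
\end{prop}

\begin{proof}
Take $T_0$ and the ball $\mathcal O$ of radius $\delta$ from Lemma~\ref{apriori}(ii), with a small $\eta$ to be fixed.

\emph{Weak limits.} Along a subsequence $U_n\rightharpoonup^*U$ in $L^\infty(0,T;\cH)$ and $\dot u_n\rightharpoonup\dot u$ in $Z$. Also $B\dot u_n\rightharpoonup\chi$ in $Z'$, with $\chi$ admissible. By the Ascoli theorem we may assume that $u_n\to u$ in $C([0,T];H^0)$ and almost everywhere. Hence $f_n(u_n)\rightharpoonup f(u)$ in $L^{m_p'}(\Omega_T)$, and likewise for $g$.

Thus \eqref{WF} holds with $(\xi,\eta)=(f(u),g(u))-\chi$. By Lemma~\ref{lin}, $U\in C([0,T];\cH)$. Test functions not vanishing at $t=0$ show that $U(0)=U_0$. Set $w_n=u_n-u$ and $W_n=U_n-U$, so that $\|W_n(t)\|_\cH\le2\eta$.

\emph{Strong convergence.} Let $(t_n)$ be any convergent sequence in $[0,T]$. The energy identity for $w_n$ and the convergences above give
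\begin{equation}\label{diff}
\tfrac12\|W_n(t_n)\|_\cH^2+\int_0^{t_n}\langle B\dot u_n-B\dot u,\dot w_n\rangle=I_n^f+I_n^g+o(1),
\end{equation}
where $I_n^f=\int_0^{t_n}\!\int_\Omega[f_n(u_n)-f(u)]\partial_tw_n$, and $I_n^g$ is the analogous boundary term. We claim that
\begin{equation}\label{claim}
I_n^f\le\tfrac18\|W_n(t_n)\|^2_\cH+o(1).
\end{equation}

If $p>r$, then $m>r$ and $(p-1)m'\le r$. The functions $u_n-u_n(0)$ are bounded in $L^m(\Omega_T)$, and $u_n(0)$ converges in $L^r(\Omega)$. So $|f_n(u_n)|^{m'}$ is equi--integrable. By Vitali's theorem $f_n(u_n)\to f(u)$ strongly in $L^{m'}(\Omega_T)$, and $I_n^f\to0$.

If $p\le r$, the weak convergences give
\begin{align*}
I_n^f&=\int_0^{t_n}\!\!\int_\Omega\big[f_n(u_n)\partial_tu_n-f(u)u_t\big]+o(1)\\
&=\int_\Omega\big[F_n(u_n(t_n))-F_n(u(t_n))\big]+o(1).
\end{align*}
In the last step we used Vitali's theorem and the convergence of $u_n(0)$ and $u(t_n)$ in $L^r(\Omega)$. Now apply \eqref{Fdiff} with $s=r$. Since $|w_n(t_n)|\rightharpoonup0$ in $L^r(\Omega)$,
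\[
I_n^f\le C\|w_n(t_n)\|_r^r+o(1)\le C\eta^{r-2}\|W_n(t_n)\|_\cH^2+o(1).
\]
This is \eqref{claim} for small $\eta$.

The same argument applies to $I^g_n$. As $B$ is monotone, \eqref{diff} yields $W_n(t_n)\to0$. The sequence $(t_n)$ being arbitrary, $W_n\to0$ in $C([0,T];\cH)$.

\emph{The damping terms.} Along a further subsequence $\dot u_n\to\dot u$ almost everywhere. So $\chi=B\dot u$, and $u$ is a weak solution. By \eqref{diff} and \eqref{claim} with $t_n=T$, we also have $\int_0^T\langle B\dot u_n,\dot u_n\rangle\to\int_0^T\langle B\dot u,\dot u\rangle$. The integrands are nonnegative and converge almost everywhere, so they converge in $L^1$. By (I), $\alpha|\partial_tu_n|^m$ and $\beta|\partial_tu_n|^\mu$ are then equi--integrable. Hence $\dot u_n\to\dot u$ in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $f_n(x,\cdot)$ be the piecewise affine interpolant of $f(x,\cdot)$ at the points $j/n$, $|j|\le n^2$, extended by constants outside $[-n,n]$. Define $g_n$ in the same way. These functions are bounded and Lipschitz in $u$, they satisfy (II) with a common constant, and they converge locally uniformly in $u$. The corresponding problems with datum $U_0$ have global solutions, and Proposition~\ref{comp} gives a local solution of \eqref{P}. Zorn's lemma gives a maximal one. This proves (i).

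To prove (iii), let $\Tm<\infty$. Then $\mathcal N(t)$ is unbounded as $t\to\Tm$. Otherwise Lemma~\ref{lin} would extend $U$ continuously to $\Tm$, and by (i) the solution could be continued. Now suppose that $U(t_j)$ converges for some $t_j\to\Tm$, or that it is bounded and we are not in the case $m<p=r$. Lemma~\ref{apriori}, applied to $u(t_j+\cdot)$ for large $j$, bounds $\mathcal N$ up to $\Tm$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We use rescaled test functions, as in \cite{MP}. Assume $0\in\Omega$. Let $u_0\in H^1_0(\Omega)$ equal $|x|^{-\vartheta}$ near $0$, where $0<\vartheta<N/r$ is to be chosen, and suppose that a solution exists. Put $\gamma=m'(N/m-\vartheta)^+$ and $\tau=\eps\lambda^\gamma$. Since $\|u(t)-u_0\|_m\le Kt^{1/m'}$, for $t\le\tau$ and small $\lambda$ the mean of $|u(t)|$ over the ball $B_\lambda$ is at least
\[
\lambda^{-\vartheta}-K\tau^{1/m'}\lambda^{-N/m}\ge\tfrac12\lambda^{-\vartheta},
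\]
provided that $\eps$ is fixed small enough.

Test the equation with $\chi(t/\tau)\psi(x/\lambda)$. Here $\chi\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(B_2)$ are nonnegative, $\chi\not\equiv0$, and $\psi=1$ on $B_1$. The Jensen and H\"older inequalities give
\[
\tau\lambda^{N-\vartheta(p-1)}\le K\big(\lambda^{N/2}+\tau\lambda^{N/2-1}+(\tau\lambda^N)^{1/m}\big).
\]
Letting $\lambda\to0$ we obtain
\begin{equation}\label{nec}
N-\vartheta(p-1)\ge\min\{N/2-\gamma,\ N/2-1,\ \vartheta,\ N/m\}.
\end{equation}
As $\vartheta\to N/r=N/2-1$, the limit of $\gamma$ is at most $1$, because $m\ge2+2/N$. So the right side of \eqref{nec} tends to $\min\{N/r,N/m\}$. But $p>p^*$ means that $N-(p-1)N/r<\min\{N/r,N/m\}$. Hence \eqref{nec} is false for $\vartheta$ close to $N/r$.
\end{proof}

\section{Uniqueness and local well--posedness}\label{S5}
Let (I--V) hold, and let $u,v$ be weak solutions on $[0,T]$ with the same data. Set $w=u-v$ and $y_\lambda=v+\lambda w$. Suppose that $f$ is not subcritical. Let $a(x,s)$ be the product of $f_u(x,s)$ with a smooth function of $s$ with values in $[0,1]$, equal to $0$ for $|s|\le2c$ and to $1$ for $|s|\ge3c$. By (IV), $|a|\le C|s|^{p-2}$, $|a_s|\le C|s|^{p-3}$, and
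\begin{equation}\label{V}
|f(u)-f(v)-Vw|\le C|w|,\qquad\text{where }V=\int_0^1a(y_\lambda)\,d\lambda.
\end{equation}
Bociu and Lasiecka \cite{BL1} handle the term $Vww_t$ by integrating by parts in time. We do so only for a suitable part of $V$.

\begin{lem}\label{split}
One has $V=a(u_0)+V_1+V_2$, where $V_1\in L^1(0,T;L^N(\Omega))$, $V_2\in W^{1,1}(0,T;L^{N/2}(\Omega))$ and $V_2(0)=0$.
\end{lem}

\begin{proof}
In the first two cases below we take $V_1=0$ and use $|V_t|\le C\int_0^1|y_\lambda|^{p-3}|\partial_ty_\lambda|\,d\lambda$.

\emph{Case $3\le p\le1+r/m'$.} Here $(p-3)/r+1/m\le2/N$, so $V_t\in L^m(0,T;L^{N/2}(\Omega))$.

\emph{Case $p>1+r/m'$.} By (V) we have $N=3$. We may assume $p=p^*$, since $a$ vanishes for $|s|\le1$. Then $(p-1)m'=k+4$, that is $p-3=k/m'+2-4/m$. H\"older's inequality gives
\[
\big\||y_\lambda|^{p-3}\partial_ty_\lambda\big\|_{3/2}\le\|y_\lambda\|_{3k}^{k/m'}\|y_\lambda\|_6^{2-4/m}\|\partial_ty_\lambda\|_m .
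\]
The right side is integrable in time by Lemma~\ref{key}.

\emph{Case $p<3$.} Put $\gamma=p-2\in(0,1)$ and $\sigma=N\gamma/(1+\gamma)$. Then $2<\sigma\le m$ by (V). Decompose $a=\sum_{j\ge0}a_j$, where $a_j$ is supported in $2^{j-1}\le|s|\le2^{j+1}$ and $|a_j|+2^j|\partial_sa_j|\le C2^{j\gamma}$. With $\tau_j=2^{-j\gamma}$ define
\[
A_j=\int_0^1a_j(y_\lambda)\,d\lambda-a_j(u_0),\qquad\overline A_j(t)=\frac1{\tau_j}\int_{t-\tau_j}^tA_j,
\]
where $A_j$ is extended by zero for $t<0$. The function $\Theta_j=|A_j-\overline A_j|+\tau_j|\partial_t\overline A_j|$ is bounded both by $C2^{j\gamma}$ and by $2\int_{t-\tau_j}^t|\partial_tA_j|$. The second bound gives
\[
\int_{\Omega_T}\Theta_j^\sigma\le C2^{-j\sigma}\int_0^1\!\!\int_{\{2^{j-1}\le|y_\lambda|\le2^{j+1}\}}|\partial_ty_\lambda|^\sigma\,dx\,dt\,d\lambda .
\]
So $\Theta=(\sum_j2^{j\sigma}\Theta_j^\sigma)^{1/\sigma}$ belongs to $L^\sigma(\Omega_T)$, and $\Theta_j\le C\min\{2^{j\gamma},2^{-j}\Theta\}$. Splitting the sums at $2^{j(1+\gamma)}=\Theta$ and using $\gamma<1$, we find
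\[
\sum_j\Theta_j\le C\Theta^{\frac\gamma{1+\gamma}}\in L^N(\Omega_T),\qquad\sum_j\tau_j^{-1}\Theta_j\le C\Theta^{\frac{2\gamma}{1+\gamma}}\in L^{N/2}(\Omega_T).
\]
We take $V_1=\sum_j(A_j-\overline A_j)$ and $V_2=\sum_j\overline A_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Let $W=(w,\dot w)$. We claim that, for some $\omega\in L^1(0,T)$,
\begin{equation}\label{uni}
\int_0^t\!\!\int_\Omega[f(u)-f(v)]w_t\le\tfrac18\|W(t)\|_\cH^2+\int_0^t\omega\|W\|_\cH^2 .
\end{equation}
For subcritical $f$ this follows from $\|f(u)-f(v)\|_2\le K\|w\|_{H^1}$. Otherwise, by \eqref{V}, it suffices to estimate the integral of $Vww_t\in L^1(\Omega_T)$. We integrate by parts in time for a.e.\ $x$, and then integrate in $x$:
\[
\int_0^t\!\!\int_\Omega Vww_t\le\frac12\int_\Omega\big(a(u_0)^++|V_2(t)|\big)w(t)^2+\int_0^t\!\!\int_\Omega\Big(|V_1ww_t|+\frac12|\partial_tV_2|w^2\Big).
\]
The last term is at most $C\int_0^t(\|V_1\|_N+\|\partial_tV_2\|_{N/2})\|W\|^2_\cH$.

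By \eqref{data} we have $a(u_0)^+\in L^{N/2}(\Omega)$. So the functions $a(u_0)^++|V_2(t)|$ form a compact subset of $L^{N/2}(\Omega)$. Truncating them at a large level, we bound the first term by $\frac18\|w(t)\|_{H^1}^2+K\|w(t)\|_2^2$. Since $\|w(t)\|_2^2\le T\int_0^t\|w_t\|_2^2$, the claim follows.

The same proof works on $\Gamma_1$, with $N-1$ in place of $N$. There the second case of Lemma~\ref{split} does not occur. The energy identity for $w$, the monotonicity of $B$ and Gronwall's lemma now give $w=0$.

(ii) Fix $T<\Tm$. Cover the compact set $U([0,T])$ by finitely many of the neighborhoods of Proposition~\ref{comp}, and let $T_0$ be the least of the associated times. A maximal solution starting in one of these neighborhoods lives beyond time $T_0$. Indeed $\mathcal N$ stays bounded by Lemma~\ref{apriori}, while it is unbounded at a finite maximal time.

On $[0,\min\{T_0,T\}]$, every subsequence of $(u_n)$ has a further subsequence converging to a weak solution with datum $U_0$. By (i) this solution is $u$. Hence the whole sequence converges. We repeat the argument from time $T_0$. Each new limit, concatenated with $u$, is a solution with datum $U_0$, so it again equals $u$. After finitely many steps we obtain (ii), and also $\dot u_n\to\dot u$ in $Z(0,T)$.

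Finally let \eqref{scale} hold. By (III), data in $H^{1,\rho,\theta}_{\alpha,\beta}\times H^0$ satisfy \eqref{data}. If $\rho\le r_\Omega$, continuity and convergence in $L^\rho(\alpha\,dx)$ follow from Sobolev's inequality. If $r_\Omega<\rho\le m$, they follow from $u_n(t)=u_n(0)+\int_0^t\partial_tu_n$ and the convergence in $Z$. The boundary is treated in the same way.
\end{proof}

\begin{rem}\label{remscale}
Under (III) and (V) one has $s_\Omega\le m$ whenever $p>r$. If $p\le3$, then $N(p-2)\le m(p-1)\le2m$. If $p\ge3$, then $(p-2)/m\le(p-3)/r+1/m\le2/N$. The same holds on $\Gamma$.
\end{rem}

\section{Non--uniqueness}\label{S6}
We work under the assumptions of Theorem~\ref{T4}, so \eqref{JL} holds by Remark~\ref{remJL}. The letters $b,k,\rho,\sigma,X$ take a new meaning in this section. Since $r<p\le1+r/m'$, we have $r<p<m$, that is
\begin{equation}\label{order}
2/(m-2)<\vartheta<(N-2)/2.
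\end{equation}
Let $A^{p-2}=\vartheta(N-2-\vartheta)$ and $S=A|x|^{-\vartheta}$. Then $S\in H^1_{\rm loc}(\R^N)$ and $-\Delta S=S^{p-1}$ for $x\ne0$. Moreover $f'(S)=c_*|x|^{-2}$, where $c_*=(p-1)A^{p-2}$ is the left side of \eqref{JL}. The main step is the following result.

\begin{prop}\label{cone}
There are $T>0$ and $w\in C^1((-\infty,T]\times(\R^N\setminus\{0\}))$ such that $w=0$ for $|x|\ge t$, $w_t>0$ for $0<|x|<t$,
\begin{equation}\label{wb}
|w|+|w_t|+|x||\nabla w|\le C|x|^{-2/(m-2)},
\end{equation}
and, in the sense of distributions for $x\neq0$,
\begin{equation}\label{weq}
w_{tt}-\Delta w+P(w_t)=f(S+w)-f(S).
\end{equation}
\end{prop}

\subsection{A self--similar profile}
We first solve
\begin{equation}\label{lead}
w_{tt}-\Delta w+P(w_t)=c_*|x|^{-2}w
\end{equation}
in the cone $0<|x|<t$. Put $\tau=t/|x|$, $\rho=1/\tau$ and
\[
\sigma=\frac{m-3}{m-2},\qquad b=2\sigma+N-3,\qquad k=c_*+\sigma(\sigma+N-2).
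\]
By \eqref{order} and \eqref{JL}, $b>0$ and $k>(b+1)^2/4\ge b$. The function $w_*=|x|^\sigma\Phi(\tau)$ solves \eqref{lead} when $\Psi=\Phi'$ satisfies
\begin{equation}\label{ode}
(\tau^2-1)\Psi'=b\tau\Psi-k\Phi+\lambda|\Psi|^{m-2}\Psi
\end{equation}
with $\lambda=1$. Where $\Psi>0$ we define
\[
X=\frac\Phi{\tau\Psi},\qquad Y=\frac{\lambda\Psi^{m-2}}\tau,\qquad\Lambda=\frac{\tau\Psi'}\Psi.
\]
These functions satisfy
\begin{equation}\label{XYL}
(1-\rho^2)\Lambda=b-kX+Y,\qquad\tau X'=1-X-X\Lambda,\qquad\tau Y'=Y\big((m-2)\Lambda-1\big).
\end{equation}

\begin{lem}\label{profile}
Equation \eqref{ode} with $\lambda=1$ has a solution on $(1,\infty)$ such that $\Phi(1)=\Psi(1)=0$, $\Psi'>0$, $Y$ is bounded and $\varliminf_{\tau\to\infty}Y>0$.
\end{lem}

\begin{proof}
We shoot in the parameter $\lambda\ge0$. Write $\Psi=(\tau^2-1)^{b/2}\Xi$, with $\Xi(1)=1$ and $\Phi(1)=0$. Then \eqref{ode} becomes
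\[
\Xi'=\lambda(\tau^2-1)^{\frac{b(m-2)}2-1}|\Xi|^{m-2}\Xi-k(\tau^2-1)^{-\frac b2-1}\int_1^\tau(s^2-1)^{\frac b2}\Xi(s)\,ds.
\]
The first coefficient is integrable at $1$, and the last term is a bounded operator in the supremum norm. By contraction there is a unique solution. It depends continuously on $\lambda$ and exists as long as $\Psi$ stays bounded.

By \eqref{XYL}, $\Psi'>0$ near $1$. Let $I_\lambda$ be the largest interval $(1,\tau_\lambda)$ on which the solution exists and $\Psi'>0$. On $I_\lambda$ we have $0<X<1-\rho$. Fix $\tau_0>1$ with $k(1-1/\tau_0)<b$. By \eqref{XYL}, $\Psi'$ cannot vanish in $(1,\tau_0]$.

We claim that
\begin{equation}\label{liminf}
\text{if $I_\lambda=(1,\infty)$ and $Y$ is bounded, then }\varliminf_{\tau\to\infty}Y>0.
\end{equation}
Indeed, in this case $|\tau Y'|\le CY$ for $\tau\ge2$. If $Y(\tau_j)\to0$ with $\tau_j\to\infty$, then $Y\to0$ uniformly on $[\tau_j,L\tau_j]$ for each fixed $L$. On these intervals $\tau X'=1-(b+1)X+kX^2+o(1)$. The quadratic has a positive minimum, since $4k>(b+1)^2$. For large $L$ this contradicts $0<X<1$.

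Let $\Sigma_-$ be the set of $\lambda$ for which $\Psi'$ vanishes somewhere in $(1,\infty)$. At the first zero, differentiating \eqref{ode} gives $(\tau^2-1)\Psi''=-(k-b)\Psi<0$. So $\Psi'$ changes sign, and $\Sigma_-$ is open in $[0,\infty)$. It contains $0$ by \eqref{liminf}, because for $\lambda=0$ the equation is linear and $Y\equiv0$.

Let $\Sigma_+$ be the set of $\lambda$ for which $Y>Y_*:=k+1/(m-2)$ at some point of $I_\lambda$. It is open by continuous dependence and the choice of $\tau_0$. Once $Y>Y_*$, \eqref{XYL} gives $\Lambda>1/(m-2)$, so $Y$ keeps increasing and $\Psi'$ never vanishes. Thus $\Sigma_+\cap\Sigma_-=\emptyset$. On $I_\lambda$ we have $\Xi'\ge-k\Xi/2$. Hence either $\Psi$ blows up in $(1,\tau_0]$, or $Y(\tau_0)\ge\lambda/C$. So $\Sigma_+$ contains all large $\lambda$.

By connectedness some $\lambda>0$ lies in neither set. For this $\lambda$ we have $Y\le Y_*$ and $I_\lambda=(1,\infty)$, so \eqref{liminf} applies. The function $\lambda^{1/(m-2)}\Phi$ is the required solution.
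\end{proof}

We fix this profile, and regard $X,Y,\Lambda$ as functions of $\rho\in(0,1)$. Put
\begin{equation}\label{zeta}
\zeta=\partial_tw_*=\big(Yt/|x|^2\big)^{1/(m-2)},\qquad\text{so that}\quad w_*=t\zeta X.
\end{equation}
The function $\zeta$ is positive inside the cone and tends to zero at its lateral boundary.

\subsection{The linearized equation}
Differentiating \eqref{lead} in time shows that $\mathcal L\zeta=0$, where
\[
\mathcal L=\partial_t^2-\Delta+P'(\zeta)\partial_t-c_*|x|^{-2}.
\]
We have $t\zeta_t=\Lambda\zeta$ and $x\cdot\nabla\zeta=(\sigma-1-\Lambda)\zeta$. Hence, for $n=\kappa+1$ and $\varphi=\varphi(\rho)$, a direct computation gives
\begin{equation}\label{conj}
\mathcal L(\zeta t^n\varphi)=\zeta t^{\kappa-1}\mathcal M_\kappa\varphi,\qquad\partial_t(\zeta t^n\varphi)=\zeta t^\kappa\big[(n+\Lambda)\varphi-\rho\varphi'\big],
\end{equation}
where
\begin{gather*}
\mathcal M_\kappa\varphi=-(1-\rho^2)\varphi''-(2\kappa\rho+d)\varphi'+n(\kappa+E)\varphi,\\
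E=(m-1)Y\rho^{-2}+2\Lambda,\qquad d=\big[(m-1)Y+b-2(1-\rho^2)\Lambda\big]/\rho .
\end{gather*}
By Lemma~\ref{profile} and \eqref{XYL},
\begin{equation}\label{coef}
0<\Lambda\le\frac C{1-\rho},\qquad\frac1{C\rho^2}\le E\le\frac C{\rho^2}+\frac C{1-\rho},\qquad|d|\le\frac C\rho.
\end{equation}
Moreover $d\to-b$ and $(1-\rho)E\to b$ as $\rho\to1$. It is essential that the constant in the next lemma does not depend on $\kappa$.

\begin{lem}\label{inv}
For every $\kappa\ge1$ and every bounded continuous function $h$ on $(0,1)$, there is $\varphi\in C^2(0,1)$ such that $\mathcal M_\kappa\varphi=\rho^{-2}h$ and
\[
(n+\Lambda)|\varphi|+\rho|\varphi'|\le C\|h\|_\infty .
\]
\end{lem}

\begin{proof}
Let $\|h\|_\infty=1$. The zeroth order coefficient of $\mathcal M_\kappa$ is positive. So the Dirichlet problem on $[\eps,1-\eps]$ with zero boundary values is solvable, and the maximum principle holds. Since $\mathcal M_\kappa1\ge n/(C\rho^2)$, the solution is bounded by $C/n$.

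Next, there is $\rho_1<1$, independent of $\kappa$, such that
\[
\mathcal M_\kappa(1-\rho)\ge2\rho+d+(1-\rho)E\ge1\qquad\text{on }[\rho_1,1).
\]
So the solution is also bounded by $C(1-\rho)$. Letting $\eps\to0$ along a subsequence, we obtain a solution on $(0,1)$ with
\[
|\varphi|\le C\min\{1/n,\,1-\rho\}.
\]
By \eqref{coef} this bounds $(n+\Lambda)|\varphi|$.

To bound $\varphi'(\rho)$, let $l=\rho(1-\rho)/2$ and $J=[\rho-l,\rho]$. For $s\in J$, the numbers $s$ and $1-s$ are comparable with $\rho$ and $1-\rho$. By the mean value theorem, $|\varphi'(s_0)|\le C/\rho$ for some $s_0\in J$. On $J$ the equation and \eqref{coef} give
\[
\big|(1-s^2)\varphi''+(2\kappa s+d)\varphi'\big|\le C(\kappa+\rho^{-2}),\qquad\int_J\frac{|d|}{1-s^2}\,ds\le C.
\]
Integrating this first order equation for $\varphi'$ from $s_0$ to $\rho$, we get
\[
|\varphi'(\rho)|\le\frac C\rho+C\int_J\Big(\frac{1-\rho^2}{1-s^2}\Big)^\kappa\,\frac{\kappa+\rho^{-2}}{1-s^2}\,ds .
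\]
The part of the integral containing the factor $\kappa$ is at most $1/\rho$, as one sees by using $1\le2s/\rho$ and integrating exactly. The other part is at most $l\rho^{-2}/(1-\rho^2)\le1/\rho$.
\end{proof}

\subsection{The exact solution}
\begin{proof}[Proof of Proposition~\ref{cone}]
Let $\delta=\sigma+\vartheta$, which exceeds $1$ by \eqref{order}, and let $\epsilon=t^\delta$. Inside the cone we look for
\[
w=t\zeta\,\boldsymbol\varphi,\qquad\boldsymbol\varphi=X+\sum_{j\ge1}\epsilon^j\varphi_j(\rho).
\]
By \eqref{conj}, formally,
\[
w_t=\zeta(1+\boldsymbol\psi),\qquad\boldsymbol\psi=\sum_{j\ge1}\epsilon^j\psi_j,\qquad\psi_j=(1+j\delta+\Lambda)\varphi_j-\rho\varphi_j'.
\]
By \eqref{zeta}, $w/S=\epsilon\,\omega\,\boldsymbol\varphi$, where $\omega=A^{-1}Y^{1/(m-2)}\rho^{\vartheta-2/(m-2)}$. The function $\omega$ is bounded by \eqref{order}. Introduce the functions
\[
\mathfrak f(s)=\frac{(1+s)^{p-1}-1-(p-1)s}s,\qquad\mathfrak p(s)=(1+s)^{m-1}-1-(m-1)s.
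\]
They are analytic for $|s|<1$, and their Taylor series are majorized by $Cs/(1-s)$ and $Cs^2/(1-s)$ respectively.

Suppose that $|w/S|<1$ and $|\boldsymbol\psi|<1$. Subtracting \eqref{lead} for $w_*$ from \eqref{weq} gives
\[
\mathcal L(w-w_*)=S^{p-2}w\,\mathfrak f(w/S)-\zeta^{m-1}\mathfrak p(\boldsymbol\psi).
\]
By \eqref{zeta} and \eqref{conj}, this reads
\begin{equation}\label{series}
\sum_{j\ge1}\epsilon^j\mathcal M_{j\delta}\varphi_j=\rho^{-2}\big[A^{p-2}\boldsymbol\varphi\,\mathfrak f(\epsilon\,\omega\,\boldsymbol\varphi)-Y\mathfrak p(\boldsymbol\psi)\big].
\end{equation}
The bracket has no constant term in $\epsilon$. Its coefficient $h_j$ of $\epsilon^j$ involves only the $\varphi_i$ and $\psi_i$ with $i<j$. We therefore define $\varphi_j$ recursively by Lemma~\ref{inv}, so that
\[
\|\varphi_j\|_\infty+\|\psi_j\|_\infty\le C\|h_j\|_\infty
\]
with $C$ independent of $j$.

By the analytic implicit function theorem, the equation
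\[
e=C\Big[\frac{C\epsilon(1+e)^2}{1-C\epsilon(1+e)}+\frac{e^2}{1-e}\Big]
\]
has a solution $e=\sum_{j\ge1}e_j\epsilon^j$ with positive radius of convergence. Recall that $X$, $Y$ and $\omega$ are bounded. For $C$ large, induction on $j$ gives $\|\varphi_j\|_\infty+\|\psi_j\|_\infty\le e_j$.

Hence, for $t\le T$ with $T\le1$ small, the series converge uniformly, $|\boldsymbol\psi|\le1/2$ and $|w/S|\le1/2$. By Lemma~\ref{inv} and the equations for the $\varphi_j$, the series can be differentiated twice, locally uniformly in $0<\rho<1$. So \eqref{series} holds, and $w$ is a classical solution of \eqref{weq} for $0<|x|<t$, with $w_t\ge\zeta/2>0$.

The $j$--th term of $w$ is homogeneous of degree $\sigma+j\delta$ in $(t,x)$. Since $w$ is radial, Euler's relation gives
\[
|w|+t|w_t|+|x||\nabla w|\le Ct\zeta .
\]
By \eqref{zeta} this implies \eqref{wb}. It also shows that $w$ and its first derivatives tend to zero at $|x|=t>0$. So the extension of $w$ by zero is $C^1$ for $x\ne0$, and it solves \eqref{weq} across the cone.
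\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
After a translation, $B_{4R}\subset\Omega$ for some $R>0$. Let $u_0=\chi S$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on $B_{3R}$. Then $u_0\in H_0^1(\Omega)$, and $u_0$ is integrable to every power less than $N/\vartheta=s_\Omega$.

We first construct a solution which remains equal to $S$ near the origin. The source
\[
\widetilde f(x,y)=\mathbf 1_{\{|x|>R\}}\big[\Delta u_0(x)+f(u_0(x)+y)\big]
\]
satisfies (II), and $\widetilde f(x,0)=0$ on $B_{3R}$. Let $y$ be the solution of \eqref{P} with source $\widetilde f$ and zero data built in the proof of Theorem~\ref{T1}. It is the limit of solutions $y_n$ whose sources satisfy $|\widetilde f_n(x,y)|\le K_n|y|$ on $B_{3R}$.

Put $\xi_n=\widetilde f_n(y_n)-P(\partial_ty_n)\in L^{m'}$, so that $\xi_n\partial_ty_n\le K_n|y_n\partial_ty_n|$ on $B_{3R}$. Mollifying in $x$ and passing to the limit, we obtain for $R'<3R$ the local energy inequality
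\[
\frac12\int_{B_{R'-t}}\big(|\partial_ty_n|^2+|\nabla y_n|^2+y_n^2\big)(t)\le\int_0^t\!\!\int_{B_{R'-s}}(\xi_n+y_n)\partial_ty_n\,dx\,ds .
\]
By Gronwall's lemma $y_n=0$ for $|x|<3R-t$, and the same holds for $y$.

Take $T\le R$ so small that both $y$ and $w$ are defined up to time $T$. Then $\overline u=u_0+y$ equals $S$ on $B_{2R}$. It satisfies the equations in \eqref{P} for $x\ne0$, because $\widetilde f(x,y)=\Delta u_0+f(\overline u)$ there. For $t_0\in[0,T]$ define
\[
u^{t_0}(t,x)=\overline u(t,x)+w(t-t_0,x).
\]
Since $w(t-t_0,\cdot)$ is supported in $\overline{B_R}$, \eqref{weq} shows that $u^{t_0}$ also satisfies these equations for $x\ne0$. It has data $(u_0,0)$.

As $m>r$, we have $|x|^{-1-2/(m-2)}\in L^2_{\rm loc}$ and $|x|^{-2/(m-2)}\in L^m_{\rm loc}$. By \eqref{wb} and dominated convergence, $U^{t_0}\in C([0,T];\cH)$ and $\dot u^{t_0}\in Z$. Consequently $f(u^{t_0})$ and $P(u_t^{t_0})$ belong to $L^{m'}(\Omega_T)$.

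It remains to include the origin. For $\phi\in\mathcal T$, Hardy's inequality shows that $\chi(x/\eps)\phi\to0$ in $H^1(\Omega_T)\cap L^m(\Omega_T)$ as $\eps\to0$. So \eqref{WF} extends from test functions vanishing near $x=0$ to all test functions. Thus each $u^{t_0}$ is a weak solution, and it satisfies \eqref{EI} by Theorem~\ref{T1}(ii). These solutions are pairwise distinct, because $w_t>0$ inside the cone.
\end{proof}

\section{Global existence}\label{S7}
\begin{proof}[Proof of Theorem~\ref{T5}]
Suppose that $\Tm<\infty$. After a translation in time we may assume that $\Tm=\eps$ is as small as we wish. Put $\Upsilon(t)=\sup_{[0,t]}\|U\|_\cH^2+D(t)$. Below, $K$ may depend on $U(0)$, while $C$ does not.

If $p\le r$, let $p_1=\min\{p,\om\}$. By (VI), H\"older's inequality in time and $|u_t|^{p_1}\le1+u_t^2+|u_t|^m$,
\[
S_f(t)\le K+C\int_\Omega\big(|u(t)-u(0)|^2+\alpha|u(t)-u(0)|^{p_1}\big)\le K+C\eps\Upsilon(t).
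\]
If $p>r$, then $(p-1)m'\le r<m$, and Young's inequality gives
\begin{align*}
S_f(t)&\le\tfrac14D(t)+C\int_{\Omega_t}\big(1+|u(0)|^r+|u-u(0)|^m\big)\\
&\le\tfrac14D(t)+K+C\eps\Upsilon(t).
\end{align*}
The same bounds hold for $S_g$. Thus \eqref{EI} yields $\Upsilon(t)\le K+C\eps\Upsilon(t)$. For small $\eps$ the function $\Upsilon$ is bounded, which contradicts Theorem~\ref{T1}(iii).
\end{proof}

\appendix
\section{An extension lemma}
\begin{lem}\label{ext}
Let $m_0=2+2/N$. There is a linear operator $\mathcal E$, bounded from $L^2(\Gamma)$ to $L^{m_0}(\Omega)$ and from $H^1(\Gamma)$ to $W^{1,m_0}(\Omega)$, such that $\mathcal E\psi$ has trace $\psi$ for all $\psi\in H^1(\Gamma)$.
\end{lem}

\begin{proof}
By a partition of unity and $C^1$ charts, it suffices to extend functions from $\R^{N-1}$ to the strip $\R^{N-1}\times(0,1)$. Let $\varrho_y=y^{1-N}\varrho(\cdot/y)$ be a standard mollifier, and set $\mathcal E\psi(\cdot,y)=\varrho_y*\psi$. Young's convolution inequality gives
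\[
\|\varrho_y*\psi\|_{L^{m_0}}^{m_0}\le Cy^{-1+1/N}\|\psi\|_{L^2}^{m_0},
\]
and the right side is integrable on $(0,1)$. The first derivatives of $\mathcal E\psi$ are sums of expressions of the same form, with $\psi$ replaced by $\partial_i\psi$ and $\varrho$ replaced by $\varrho$ or $-x_i\varrho$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL1} L.~Bociu and I.~Lasiecka, \emph{Uniqueness of weak solutions for the semilinear wave equations with supercritical boundary/interior sources and damping}, Discrete Contin. Dyn. Syst. \textbf{22} (2008), 835--860.
\bibitem{BL2} L.~Bociu and I.~Lasiecka, \emph{Local Hadamard well-posedness for nonlinear wave equations with supercritical sources and damping}, J. Differential Equations \textbf{249} (2010), 654--683.
\bibitem{BR} L.~Bociu and P.~Radu, \emph{Existence of weak solutions to the Cauchy problem of a semilinear wave equation with supercritical interior source and damping}, arXiv:0811.2151.
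\bibitem{BK} H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.
\bibitem{BLi} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.
\bibitem{GV} V.~A.~Galaktionov and J.~L.~V\'azquez, \emph{Continuation of blowup solutions of nonlinear heat equations in several space dimensions}, Comm. Pure Appl. Math. \textbf{50} (1997), 1--67.
\bibitem{Guo} Y.~Guo, \emph{Global well-posedness for nonlinear wave equations with supercritical source and damping terms}, arXiv:1810.12476.
\bibitem{JL} D.~D.~Joseph and T.~S.~Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973), 241--269.
\bibitem{LMHZ} C.~Liu, F.~Meng, X.~Han and C.~Zhang, \emph{Well-posedness and global attractor for wave equation with nonlinear damping and super-cubic nonlinearity}, arXiv:2308.06208.
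\bibitem{LMZ} C.~Liu, F.~Meng and C.~Zhang, \emph{Long-term behavior for wave equation with nonlinear damping and super-cubic nonlinearity}, arXiv:2502.10774.
\bibitem{MP} E.~Mitidieri and S.~I.~Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001).
\bibitem{STV} J.~Serrin, G.~Todorova and E.~Vitillaro, \emph{Existence for a nonlinear wave equation with damping and source terms}, Differential Integral Equations \textbf{16} (2003), 13--50.
\bibitem{SW} Ph.~Souplet and F.~B.~Weissler, \emph{Regular self-similar solutions of the nonlinear heat equation with initial data above the singular steady state}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 213--235.
\bibitem{TY} G.~Todorova and B.~Yordanov, \emph{On the regularizing effect of nonlinear damping in hyperbolic equations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5043--5058.
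\bibitem{V1} E.~Vitillaro, \emph{On the wave equation with hyperbolic dynamical boundary conditions, interior and boundary damping and source}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 1183--1237; arXiv:1506.00910.
\bibitem{V2} E.~Vitillaro, \emph{On the wave equation with hyperbolic dynamical boundary conditions, interior and boundary damping and supercritical sources}, J. Differential Equations \textbf{265} (2018), 4873--4941; arXiv:1601.07075.
\bibitem{V3} E.~Vitillaro, \emph{Blow--up for the wave equation with hyperbolic dynamical boundary conditions, interior and boundary nonlinear damping and sources}, arXiv:2107.08213.
\bibitem{W} K.~Widmayer, \emph{Non-uniqueness of weak solutions to the wave map problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 519--532.
\end{thebibliography}
\end{document}
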